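# A short proof of the asymptotic stability in 3D of the $\phi^4$ kink

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cuccagna's theorem that small compactly supported perturbations of the planar $\phi^4$ kink in $\mathbb R^3$ decay like free waves in $\mathbb R^2$. The kink is not modulated, so the problem stays semilinear. The translation mode is controlled by conservation of the momentum normal to the kink, and the other modes by the one dimensional energy. No wave operators, conformal multipliers or normal forms for the internal mode are used.

## §1 Introduction

Let $(x,y)\in\mathbb R\times\mathbb R^2$ and $\square=\partial_t^2-\Delta_y$. The equation
$$\square u-u_{xx}-u+u^3=0\tag{1.1}$$
has the static solution $h(x)=\tanh(x/\sqrt2)$. For $u=h+w$ it reads
$$\square w+Lw=-3hw^2-w^3,\qquad L=-\partial_x^2+3h^2-1.\tag{1.2}$$
We prescribe real data $(w,w_t)|_{t=0}=(w_0,w_1)$ and prove the main theorem of Cuccagna [C].

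**Theorem 1.1.** *For each $K>0$ there are $\epsilon_0>0$ and $C>0$ with the following property. Let $w_0,w_1$ be smooth and supported in $x^2+|y|^2\le K^2$, with $\epsilon:=\|w_0\|_{H^{24}}+\|w_1\|_{H^{23}}<\epsilon_0$. Then $w$ exists for all times, and for $t\ge0$*
$$|w(t,x,y)|\le \frac{C\epsilon}{\sqrt{1+t}\,\sqrt{1+|t-|y||}}.\tag{1.3}$$

In one space dimension the kink is orbitally stable [HPW], and it is asymptotically stable in a local norm under odd perturbations [KMM]. In 3D the only earlier proof we know is that of [C]. There one writes $u=h(x-\sigma)+v(t,x-\sigma,y)$, which leads to a quasilinear system. The system is then treated with vector fields, null form estimates, Weder's endpoint bounds for wave operators, a normal form and the Morawetz multiplier.

We keep the frame of [C], which builds on Klainerman [K] and on Delort, Fang and Xue [DFX]. Thus we use hyperbolic coordinates $(T,Y)$ in the variables $(t,y)$ only, we set $W=Tw$, and after an energy estimate we regard $Y$ as a parameter in a 1D Klein–Gordon equation. The task is to show that $W$ is bounded. Three observations shorten it.

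1. Conservation of momentum in the $x$ direction puts the equation of the *linear* projection of $w$ on $h'$ in exact divergence form. This gives the $L^2$ control of the translation mode which the energy lacks, and so it replaces modulation.
2. The top order energy may be allowed to grow faster than $T$, because interpolation leaves only a slow growth at low orders. One Moser inequality then replaces the multilinear estimates.
3. At fixed $Y$ the equation is Hamiltonian up to an integrable error. Its energy bounds the internal mode and the radiation together.

Divergence structure in wave–Klein–Gordon systems was exploited by Katayama [Ka], and in 2D in [DM, DW]. The use of a nonlinear energy along rays follows Lindblad and Soffer [LS]. The Darboux factorization of §2 is classical; see [CM, LSc] for its use in stability problems.

No result of [C] is used below. The rate (1.3) corresponds to $w=O(T^{-1})$. The bound recorded in [C, Theorem 3.2] for the displacement of the kink is only $O(T^{-1/2+})$, and we obtain the full rate in §8. For the continuous spectrum component, where [C] states $O(T^{-3/2+})$, we need and prove only $O(T^{-4/3})$.

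Sections 2–4 contain the set up. The a priori estimate is stated in §5 and proved in §§5–9.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2_x(\mathbb R)$. Constants in $\lesssim$ depend only on $K$. We may assume $K\ge1$ and $\epsilon>0$.

## §2 Spectrum of $L$ and dispersion in $x$

Let $\kappa=\|h'\|$ and $\phi_0=h'/\kappa$, and let $\phi_1$ be $h\sqrt{1-h^2}$ normalized in $L^2$. From $\sqrt2h'=1-h^2$ we get $L\phi_0=0$ and $L\phi_1=\frac32\phi_1$. Let $P_c$ be the orthogonal projection on $\{\phi_0,\phi_1\}^\perp$.

**Lemma 2.1.** *We have*
$$\langle Lf,f\rangle\approx\|f-\langle f,\phi_0\rangle\phi_0\|_{H^1}^2,\tag{2.1}$$
*and, with $B=\sqrt L$ and $t\ge0$,*
$$\|\cos(tB)P_cf\|_{L^\infty}+\|B^{-1}\sin(tB)P_cf\|_{L^\infty}\lesssim(1+t)^{-1/2}\sum_{m\le2}\|\partial_x^mf\|_{L^1}.\tag{2.2}$$

*Proof.* Put $D_2=\partial_x+\sqrt2h$ and $D_1=\partial_x+h/\sqrt2$. Then
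$$D_2^*D_2=L,\qquad D_2D_2^*=D_1^*D_1+\tfrac32,\qquad D_1D_1^*=\tfrac12-\partial_x^2.$$
Hence $D=D_1D_2$ satisfies
$$DL=(2-\partial_x^2)D,\qquad DD^*=(2-\partial_x^2)(\tfrac12-\partial_x^2),\qquad \ker D=\operatorname{span}\{\phi_0,\phi_1\}.$$
So $(DD^*)^{-1/2}D$ is unitary from $P_cL^2$ onto $L^2$ and conjugates $L$ to $2-\partial_x^2$. In particular $L\ge\frac32$ on $\phi_0^\perp$. Together with $L\ge-\partial_x^2-1$ this gives (2.1).

It also follows that $g(L)P_c=D^*(DD^*)^{-1}g(2-\partial_x^2)D$ for bounded $g$. The operators $D$ and $D^*$ have order two and bounded coefficients. So for (2.2) it suffices to bound by $C(1+t)^{-1/2}$ the kernels
$$\int e^{ix\xi\pm it\omega}\frac{\xi^j\,\omega^{-l}\,d\xi}{(2+\xi^2)(\frac12+\xi^2)},\qquad\omega=\sqrt{2+\xi^2},\quad j=0,1,2,\quad l=0,1.$$
They converge absolutely, which settles $t\le1$. For $t\ge1$ we use van der Corput's lemma [S, Ch. VIII]: if $|\Phi''|\ge\lambda$ on an interval $I$, then $|\int_Ie^{i\Phi}a|\lesssim\lambda^{-1/2}(\sup_I|a|+\int_I|a'|)$. Since $\omega''=2\omega^{-3}$, the region $|\xi|\le1$ contributes $O(t^{-1/2})$ and the region $|\xi|\approx2^n$ contributes $O(t^{-1/2}2^{3n/2}2^{-2n})$. These bounds are summable. ∎

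## §3 Short times and hyperbolic coordinates

Global existence is classical [J]. Smooth data for (1.1) give a unique global smooth solution, with speed of propagation at most one. Indeed, one may cut off the data outside a large ball. The cubic term is then locally Lipschitz from $H^1(\mathbb R^3)$ to $L^2$, and the $H^1\times L^2$ norm grows at most exponentially by the energy identity. Thus $w$ is smooth, it is supported in $x^2+|y|^2\le(|t|+K)^2$, and only (1.3) has to be proved.

Let $\mathbb H=\{Y_0^2-Y_1^2-Y_2^2=1,\ Y_0>0\}$ be the hyperbolic plane, and define $R\ge0$ by $Y_0=\cosh R$. From now on $\nabla$, $\operatorname{div}$ and $\Delta$ refer to $\mathbb H$. For $t\ge0$ and $|y|<t+2K$ set
$$(t+2K,y)=TY,\qquad T_0=2K,\qquad W=Tw.$$
Then $t+2K\pm|y|=Te^{\pm R}$ and $T^2\square=\partial_TT^2\partial_T-\Delta$. Equation (1.2) becomes
$$W_{TT}+LW=F:=T^{-2}\Delta W-3T^{-1}hW^2-T^{-2}W^3.\tag{3.1}$$
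On the support of $w$ we have $t+2K-|y|\ge K\ge1$, and
$$e^R\le T,\qquad|x|\le T,\qquad T^2\ge\tfrac12(1+t)(1+|t-|y||).\tag{3.2}$$
The first inequality lets us trade a factor $T^{-a}$, $a>0$, for $e^{-aR}$.

The part of the support where $t\ge0$ and $T\le T_0$ lies in $t\le2K$. For small $\epsilon$, the usual local energy estimates for (1.2) give $\|w\|_{H^{24}([-3K,3K]\times\mathbb R^3)}\lesssim\epsilon$. This proves (1.3) for $T\le T_0$. By the trace theorem it also gives
$$\|W(T_0)\|_{H^{23}(\mathbb R\times\mathbb H)}+\|W_T(T_0)\|_{H^{22}(\mathbb R\times\mathbb H)}\lesssim\epsilon.\tag{3.3}$$
By (3.2), **it remains to prove $|W|\lesssim\epsilon$ for $T\ge T_0$.**

We shall use three standard facts. They reduce to their Euclidean versions when $\mathbb H$ is covered with bounded overlap by unit discs, all of which are isometric.

*Elliptic estimates.* Since $-\Delta\ge\frac14$ and $L\ge0$, we have, with $\Lambda=\sqrt{-\Delta}$,
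$$\|f\|_{H^k(\mathbb H)}\approx\|\Lambda^kf\|_{L^2},\qquad\|f\|_{H^{22}(\mathbb R\times\mathbb H)}\approx\|(L-\Delta)^{11}f\|_{L^2}.\tag{3.4}$$

*Moser's inequality* [T, Ch. 13, §3]. On $\mathbb R\times\mathbb H$,
$$\|fg\|_{H^k}\lesssim\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k}.\tag{3.5}$$
The same inequality holds on $\mathbb H$ for $L^2_x$-valued $f,g$, with $\langle f,g\rangle$ in place of $fg$. The proof, by integration by parts and Hölder's inequality, is unchanged.

*Interpolation.* Put $|f|_k=\sum_{j+m\le k}\|\nabla^j\partial_x^mf\|$, which is a function of $Y$. For $0\le k\le20$,
$$|f|_k(Y)\lesssim\Big(\sup_{d(Y,Y')\le1}|f|_0(Y')\Big)^{1-k/20}\|f\|_{H^{22}(\mathbb R\times\mathbb H)}^{k/20}.\tag{3.6}$$
To see this, cut $f$ off to the unit disc around $Y$ and pass to normal coordinates. Then apply the Landau–Kolmogorov inequality $\|\partial^kg\|_*\lesssim\|g\|_*^{1-k/20}\|\partial^{20}g\|_*^{k/20}$. By Taylor's formula it holds in any translation invariant norm, and we take that of $L^\infty_YL^2_x$. Finally, $\sup_Y|f|_{20}\lesssim\|f\|_{H^{22}}$ by Sobolev embedding in $Y$.

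## §4 The equation for the translation mode

We decompose orthogonally
$$W=\Sigma\phi_0+V,\qquad V=\mathcal A\phi_1+\Psi,\qquad\Psi=P_cW,$$
and we put $\sigma=\Sigma/T$ and $v=V/T$.

**Lemma 4.1.** *Let $p=\kappa^{-1}\langle W_T,W_x\rangle$, $q=\kappa^{-1}\langle\nabla W,W_x\rangle$ and $\Pi=T^2\sigma_T+p$. Then*
$$T\Sigma_T=\Sigma+\Pi-p,\qquad T\Pi_T=\Delta\Sigma+T^{-1}\operatorname{div}q.\tag{4.1}$$
*Let also $b=\langle V,\phi_0'\rangle$ and $\tilde\sigma=\sigma(\kappa+b/T)$. Then $T^2\square\tilde\sigma=\partial_TP+G$, where*
$$P=2b\,T\sigma_T-\langle V_T,V_x\rangle,\qquad G=T^{-2}\operatorname{div}\big(\langle\nabla V,V_x\rangle-2b\nabla\Sigma\big).\tag{4.2}$$

*Proof.* Multiply (1.1) by $u_x=\kappa\phi_0+w_x$ and integrate in $x$. The expression
$$(-u_{xx}-u+u^3)u_x=\partial_x\big(\tfrac14(u^2-1)^2-\tfrac12u_x^2\big)$$
has integral zero, so $\kappa\square\sigma=-\langle\square w,w_x\rangle$. Since $\langle f,f_x\rangle=0$ for all $f\in H^1_x$, this can be written
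$$\kappa T^2\square\sigma=-\partial_T\big(T^2\langle w_T,w_x\rangle\big)+\operatorname{div}\langle\nabla w,w_x\rangle.\tag{4.3}$$
For the same reason $T^2\langle w_T,w_x\rangle=\langle W_T,W_x\rangle$, and likewise for $v$ and $V$. So (4.3) is the second equation in (4.1). The first one is the definition of $\Pi$.

For any derivative $\partial$ in $(T,Y)$, substituting $w=\sigma\phi_0+v$ gives
$$\langle\partial w,w_x\rangle=\partial(\sigma b/T)-2(b/T)\,\partial\sigma+\langle\partial v,v_x\rangle.$$
Inserting this in (4.3) gives (4.2). ∎

## §5 A continuity argument and the energy inequality

Set
$$\mathcal N(T)=\sup_{Y\in\mathbb H}\big(\|W\|_{H^1_x}+\|W_T\|+T^{-1}\|\nabla W\|\big).$$

**Proposition 5.1.** *There are $\mu_0\in(0,1)$ and $C_0$, depending only on $K$, with the following property. If $\epsilon\le\mu\le\mu_0$ and*
$$\mathcal N(T)\le\mu\quad\text{on }[T_0,T^*],\tag{5.1}$$
*then $\mathcal N(T)\le C_0(\nu+\mu^2)$ on $[T_0,T^*]$, where $\nu=\epsilon^{1/20}\mu^{19/20}$.*

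This implies Theorem 1.1. Indeed, take $\mu=C_1\epsilon$, so that $C_0(\nu+\mu^2)=C_0(C_1^{-1/20}+\mu)\mu$. Choose $C_1$ large and then $\epsilon_0$ small. Then this quantity is at most $\mu/2$, and so is $\mathcal N(T_0)$ by (3.3). The function $\mathcal N$ is continuous, because $W$ is smooth and satisfies (3.2). Hence (5.1) holds for every $T^*$, and $|W|\lesssim\|W\|_{H^1_x}\lesssim\epsilon$.

In the rest of the paper we assume (5.1) and take $T\in[T_0,T^*]$. Constants do not depend on $\epsilon$, $\mu$ or $T^*$. Note that $\epsilon\le\nu\le\mu$.

**Lemma 5.2.** *If $\mu_0$ is small, then $\|W\|_{H^{22}(\mathbb R\times\mathbb H)}+\|W_T\|_{H^{22}(\mathbb R\times\mathbb H)}\lesssim\epsilon T^{10/9}$.*

*Proof.* Let $\|\cdot\|_2$ be the $L^2$ norm in all the space variables present. Put $X=(L-\Delta)^{11}W$ and
$$E^2=\|X_T\|_2^2+T^{-2}\|\nabla X\|_2^2+\|BX\|_2^2+\|\Lambda^{22}\Sigma\|_2^2+\|\Lambda^{21}\Pi\|_2^2.$$
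By (3.3), $E(T_0)\lesssim\epsilon$. Since $\langle X,\phi_0\rangle=\Lambda^{22}\Sigma$, (2.1) gives $\|\sqrt{1+L}\,X\|_2\lesssim E$. The operators $L$ and $-\Delta$ are nonnegative and commute, and $\|f_x\|\le\|\sqrt{1+L}\,f\|$. So (3.4) yields
$$\|W\|_{H^{22}}+\|W_T\|_{H^{22}}+\|W_x\|_{H^{22}_YL^2_x}+T^{-1}\|\nabla W\|_{H^{22}_YL^2_x}\lesssim E.$$
By (3.5) and (5.1), therefore,
$$\|hW^2\|_{H^{22}}+\|W^3\|_{H^{22}}+\|p\|_{H^{22}(\mathbb H)}+T^{-1}\|q\|_{H^{22}(\mathbb H)}\lesssim\mu E.\tag{5.2}$$

Now differentiate $E^2$. For the first three terms use (3.1), whose linear part commutes with $L-\Delta$. For the last two use (4.1); the two terms coupling $\Sigma$ and $\Pi$ cancel. With (5.2) we obtain
$$EE'\le-T^{-3}\|\nabla X\|_2^2+T^{-1}\|\Lambda^{22}\Sigma\|_2^2+C\mu T^{-1}E^2\le\frac{1+C\mu}{T}E^2.$$
It suffices to take $C\mu_0\le\frac19$. ∎

Interpolating between (5.1) and Lemma 5.2 by means of (3.6), we find
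$$|W|_k+|W_T|_k\lesssim\mu T^{k/18},\qquad0\le k\le20.\tag{5.3}$$
For $k\ge1$ the factor $\mu$ can be replaced by $\nu$, because $\mu^{1-k/20}\epsilon^{k/20}\le\nu$.

## §6 The energy at fixed $Y$

Fix $Y$ and put $T_Y=\max(T_0,e^R)$. If $e^R>T_0$, then by (3.2) $W$ vanishes with all its derivatives at $Y$ for $T\le T_Y$. Otherwise $R$ is bounded and (3.3) applies. So we need only consider $T\ge T_Y$, and in both cases
$$|W|_{20}+|W_T|_{20}\lesssim\epsilon e^{-R}\quad\text{at }T=T_Y.\tag{6.1}$$

**Lemma 6.1.** *We have*
$$\|W_T\|+\|V\|_{H^1_x}\lesssim(\nu+\mu^2)e^{-8R/9},\tag{6.2}$$
$$|V|_2+|V_T|_2\lesssim\mu T^{1/9}e^{-4R/5}.\tag{6.3}$$

*Proof.* Let $n^2=\|W_T\|^2+\langle LW,W\rangle$. By (2.1), $n$ is comparable to the left side of (6.2). Equation (3.1) gives
$$\partial_T\Big(\frac{n^2}2+\frac1T\int hW^3dx\Big)=\frac1{T^2}\Big(\langle\Delta W-W^3,W_T\rangle-\int hW^3dx\Big).$$
By parity $\int h\phi_0^3\,dx=0$, so $|\int hW^3dx|\lesssim\mu^2\|V\|\lesssim\mu^2n$. Also $\|W^3\|\lesssim\mu^3$, and $\|\Delta W\|\lesssim\nu T^{1/9}$ by (5.3).

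Let $\bar n$ be the maximum of $n$ on $[T_Y,T^*]$. Integrating from $T_Y$ and using (6.1), we get
$$\bar n^2\lesssim\epsilon^2e^{-2R}+(\nu+\mu^2)\,T_Y^{-8/9}\,\bar n.$$
This proves (6.2). Then (6.3) follows from (6.2), Lemma 5.2 and (3.6) with $k=2$, since $\frac89\cdot\frac9{10}=\frac45$. ∎

## §7 Dispersion of $\Psi$

To bound $\Sigma$ we shall need one $Y$ derivative of $P$ with no growth in $T$. This is the only purpose for which dispersion in $x$ is used.

**Lemma 7.1.** *For $j=0,1$,*
$$\|\nabla^j\Psi\|_{L^\infty_x}+\|\nabla^j\Psi_T\|_{L^\infty_x}\lesssim\mu T^{-1/3},\tag{7.1}$$
$$\|\nabla^j\Psi\|_{H^1_x}+\|\nabla^j\Psi_T\|\lesssim\mu e^{-5R/36}.\tag{7.2}$$

*Proof.* Let $k=j+m\le3$. We estimate the three terms of $F$ by (5.3) and the Cauchy–Schwarz inequality. In the linear term we use $|x|\le T$, and in the cubic term $H^1_x\subset L^\infty_x$. This gives
$$\|\nabla^j\partial_x^mF\|_{L^1_x}\lesssim\mu T^{-\frac32+\frac{k+2}{18}}+\mu^2T^{-1+\frac k{18}}+\mu^3T^{-2+\frac{k+1}{18}}\lesssim\mu T^{-1+\frac k{18}}.\tag{7.3}$$

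At fixed $Y$, the function $U=\nabla^j\Psi$ solves $U_{TT}+LU=P_c\nabla^jF$. By (3.2) and (3.3), $\nabla^jW$ and $\nabla^jW_T$ at $T_0$ are $O(\epsilon)$ in $L^1_x$, together with four $x$ derivatives. Apply (2.2) to Duhamel's formulas for $U$ and $U_T$, writing $B\sin(tB)=B^{-1}\sin(tB)L$ in the data term of the latter. We get
$$\|U\|_{L^\infty_x}+\|U_T\|_{L^\infty_x}\lesssim\epsilon T^{-1/2}+\mu\int_{T_0}^T(T-\tau)^{-1/2}\tau^{-5/6}d\tau\lesssim\mu T^{-1/3},$$
which is (7.1).

Next, by (7.1) and by (7.3) with $k\le1$,
$$\partial_T\big(\|U_T\|^2+\langle LU,U\rangle\big)=2\langle U_T,\nabla^jF\rangle\lesssim\mu^2T^{-\frac13-\frac{17}{18}}=\mu^2T^{-1-\frac5{18}}.$$
Integrating from $T_Y$ and using (6.1) and (2.1), we obtain (7.2). ∎

## §8 The bound for $\Sigma$

Put $\gamma=\frac45+\frac29=\frac{46}{45}$. What matters is that $\gamma>1$, so that $e^{-\gamma R}$ is integrable on $\mathbb H$.

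**Lemma 8.1.** *The functions in (4.2) satisfy*
$$|P|+|\nabla P|+T^{3/2}|G|\lesssim\mu^2e^{-\gamma R}.$$

*Proof.* By (5.3), (6.3) and $e^R\le T$,
$$|G|\lesssim T^{-2}|V|_2|W|_2\lesssim\mu^2T^{-16/9}e^{-4R/5}\le\mu^2T^{-3/2}e^{-\gamma R}.$$

For $j=0,1$, (4.1) and (5.3) give $|\nabla^j\Pi_T|\lesssim\mu T^{-5/6}$, and hence $|\nabla^j\Pi|\lesssim\mu T^{1/6}$. Also $|\nabla^jp|\lesssim\mu^2T^{1/9}$. Since $T\sigma_T=(\Pi-p)/T$, it follows that
$$|\nabla^j(T\sigma_T)|\lesssim\mu T^{-5/6}.\tag{8.1}$$

Because $\langle\phi_1,\phi_1'\rangle=0$, there is no term $\mathcal A\mathcal A_T$ in $P$:
$$P=2b\,T\sigma_T+\mathcal A_T\langle\Psi,\phi_1'\rangle-\mathcal A\langle\Psi_T,\phi_1'\rangle-\langle\Psi_T,\Psi_x\rangle.$$
By (6.3), the factors $b,\mathcal A_T,\mathcal A$ and their gradients are $O(\mu T^{1/9}e^{-4R/5})$. By (8.1) and (7.1), the factors multiplying them are $O(\mu T^{-1/3})$, and so are their gradients. So the first three terms contribute at most $C\mu^2T^{-2/9}e^{-4R/5}\le C\mu^2e^{-\gamma R}$ to $|P|+|\nabla P|$.

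In the last term and in its gradient, one factor carries no $Y$ derivative. We apply (6.2) to that factor and (7.2) to the other. This suffices, since $\frac89+\frac5{36}=\frac{37}{36}>\gamma$. ∎

The next lemma concerns the free wave equation on $\mathbb R^{1+2}$. It requires no decay of $P$ in $T$.

**Lemma 8.2.** *Let $f,P,G$ be any smooth functions on $[T_0,T^*]\times\mathbb H$ which vanish for $T$ near $T_0$ and satisfy*
$$T^2\square f=\partial_TP+G,\qquad|P|+|\nabla P|+T^{3/2}|G|\le e^{-\gamma R}.$$
*Then $T|f|\lesssim1$.*

*Proof.* Extend the three functions by zero to the past. Fix $(T,Y)$ and let $(r,\theta)$ be geodesic polar coordinates of $Y'\in\mathbb H$ centered at $Y$, so that $dY'=\sinh r\,dr\,d\theta$. Since $\gamma>1$, we have, uniformly in $Y$,
$$\int_{\mathbb H}(1+r^{-3/2})\,e^{-\gamma R(Y')}\,dY'\lesssim1.\tag{8.2}$$

The squared Minkowski distance from $TY$ to $T'Y'$ is $(T-T'e^r)(T-T'e^{-r})$, and Lebesgue measure is $T'^2dT'dY'$. So the fundamental solution $(2\pi)^{-1}(t^2-|y|^2)^{-1/2}\mathbf 1_{t>|y|}$ of $\square$ gives
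$$2\pi Tf(T,Y)=\int_{\mathbb H}\int_0^{Te^{-r}}\mathcal K\,(\partial_{T'}P+G)(T',Y')\,dT'dY',\tag{8.3}$$
where
$$\mathcal K=(1-s)^{-1/2}(1-se^{-2r})^{-1/2},\qquad s=T'e^r/T\in(0,1).$$
Write $\mathcal K=1+s\mathcal M(s,r)$. From $1-s\le\mathcal K^{-1}\le1$ we get $0\le\mathcal M\le\mathcal K$. At fixed $s$,
$$\partial_r\mathcal M=-e^{-2r}(1-s)^{-1/2}(1-se^{-2r})^{-3/2}.$$
Since $1-se^{-2r}\gtrsim\min(r,1)$ and $\coth r\le1+r^{-1}$, we conclude that
$$\mathcal K+\mathcal M+|\partial_r\mathcal M+\mathcal M\coth r|\lesssim(1-s)^{-1/2}(1+r^{-3/2}).\tag{8.4}$$

The integral $\int_{T_0}^a(1-T'/a)^{-1/2}T'^{-3/2}dT'$ is bounded uniformly in $a\ge T_0$. So the contribution of $G$ to (8.3) is bounded, by (8.4) and (8.2).

For the contribution of $P$, put $Q(s,r,\theta)=P(sTe^{-r},Y')$. Let $P_r$ be the radial derivative of $P$ at fixed $T'$, evaluated at the same point. Then $s\partial_sQ=P_r-\partial_rQ$, and so
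$$\mathcal K\,\partial_{T'}P\,dT'=\mathcal K\,\partial_sQ\,ds=(\partial_sQ+\mathcal MP_r-\mathcal M\partial_rQ)\,ds.$$
Integrate the first term in $s$, and the last term by parts in $r$ at fixed $s$. There are no boundary terms in $r$, because $\sinh0=0$ and $Q=0$ for large $r$. The contribution of $P$ is therefore
$$\int_{\mathbb H}Q|_{s=1}\,dY'+\int_0^1\!\!\int_{\mathbb H}\big[\mathcal MP_r+(\partial_r\mathcal M+\mathcal M\coth r)\,Q\big]\,dY'ds.$$
Since $|Q|+|P_r|\le e^{-\gamma R(Y')}$, this too is bounded, by (8.4) and (8.2). ∎

**Lemma 8.3.** *If $\mu_0$ is small, then $|\Sigma|\lesssim\epsilon+\mu^2$.*

*Proof.* For $T\le T_0+1$, the functions $\Sigma,\tilde\sigma,\tilde\sigma_T$ and $P$ of §4 are $O(\epsilon)$, by Lemma 5.2 and Sobolev embedding. They are supported in $e^R\le T_0+1$.

Let $\chi(T)$ be a fixed smooth function, equal to $0$ near $T_0$ and to $1$ for $T\ge T_0+1$. By Lemma 4.1,
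$$T^2\square(\chi\tilde\sigma)=\partial_T(\chi P)+\chi G+\big[2T^2\chi'\tilde\sigma_T+(T^2\chi')'\tilde\sigma-\chi'P\big].$$
The bracket is $O(\epsilon T^{-3/2}e^{-\gamma R})$. Lemmas 8.1 and 8.2 now give $T|\chi\tilde\sigma|\lesssim\epsilon+\mu^2$. Finally $T\tilde\sigma=\Sigma(\kappa+b/T)$, and $|b|\le C\mu\le\kappa/2$. ∎

## §9 End of the proof

We have $\|W\|_{H^1_x}\lesssim|\Sigma|+\|V\|_{H^1_x}$. So Lemma 8.3 and (6.2) give
$$\|W\|_{H^1_x}+\|W_T\|\lesssim\nu+\mu^2.$$
By (5.3) with $k=1$ we also have $T^{-1}\|\nabla W\|\lesssim\nu$. Hence $\mathcal N(T)\lesssim\nu+\mu^2$ on $[T_0,T^*]$. This proves Proposition 5.1, and with it Theorem 1.1. ∎
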